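# Conjugacy of Finite Languages Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two languages $X$ and $Y$ are conjugate if $YZ=ZX$ for some nonempty language $Z$. The equation generalizes cyclic shift of words, and it expresses simulation between two loop bodies. Conjugacy is known to be decidable for finite biprefix codes, but the question for arbitrary finite languages has remained open. We show that it is undecidable, even for finite languages over two letters that differ in a single word. The proof treats two factorizations of a text as two executions, and asks whether they can be aligned with bounded lookahead. One reduction covers finite, regular and unrestricted $Z$, as well as the inclusion $ZX\subseteq YZ$ and shift equivalence.

## 1 Introduction

Two words $x$ and $y$ satisfy $yz=zx$ for some word $z$ exactly when one is a cyclic shift of the other. The same equation for sets of words is much less well understood. It is basic in Kleene algebra, where $YZ=ZX$ implies $Y^*Z=ZX^*$ and so relates two loops [Kozen 1994]. Its special case $X=Y$ is the commutation equation of Conway [1971].

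The ***conjugacy problem*** asks, given finite languages $X$ and $Y$, whether $YZ=ZX$ has a nonempty solution. Cassaigne et al. [2001] characterized the conjugate pairs of two-element sets. Cassaigne et al. [2009] proved decidability for finite biprefix codes. On the negative side, for regular $X$ and $Y$ it is undecidable whether there is a solution that contains the empty word [Kunc 2007a,b]. To our knowledge the conjugacy problem itself has been open, for finite and even for regular languages.

Prescribing a word of $Z$ gives a reduction a place to start. It can encode an initial configuration in that word, and send irrelevant cases to a part of $Z$ that solves the equation for trivial reasons. Neither device is available when any nonempty $Z$ will do. A trivial part would already be a solution, and the shortest word of $Z$ may be arbitrarily long.

Our argument has a parallel in the idea of *alignment* in relational verification, as formulated by Antonopoulos et al. [2023]. Their algebra BiKAT places two programs side by side, using left and right embeddings that commute. They prove a simulation by exhibiting an *alignment witness*, which pairs every execution of one program with an execution of the other.

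In our setting the commuting operations are multiplication at the two ends of a word. A *writer* appends words of $X$, and in lockstep a *reader* removes words of $Y$ from the front. The language $Z$ is a relational invariant that describes the unread text. We arrange that the reader must make a choice whose correctness is revealed only later, unless it can catch the writer misdescribing a run of a counter machine. If the machine halts, bounded lookahead suffices and there is a witness. Otherwise the writer can exhaust any amount of lookahead.

**Contributions.**

- We prove that the conjugacy problem is undecidable, for finite languages $Y\subset X\subseteq\{0,1\}^+$ that differ in one word (Theorem 6.4).
- We show that this remains so when $Z$ ranges over any class that includes the finite languages. For finite or regular $Z$ the problem is $\Sigma^0_1$-complete.
- We obtain undecidability of the one-sided inclusion and of shift equivalence. We also show that the shortest word of a solution has no computable bound.

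**Outline.** Sect. 2 illustrates the ingredients. Sect. 3 fixes notation. Sect. 4 defines alignment witnesses and plays. Sect. 5 builds $X$ and $Y$ from a counter machine, and Sect. 6 proves the reduction correct. Sect. 7 derives consequences. Sect. 8 discusses related work and open questions.

## 2 Examples of Alignment for Conjugacy

**Example 2.1.** *Moving a cut.* Let $Y=\{a,a^2,a^4,a^5\}$ and $X=Y\cup\{a^3\}$. The reader can copy every move of the writer except $a^3$. For that move it looks one factor ahead and moves the cut:

$$a^3\cdot a=a^2\cdot a^2,\quad a^3\cdot a^2=a\cdot a^4,\quad a^3\cdot a^3=a\cdot a^5,\quad a^3\cdot a^4=a^2\cdot a^5,\quad a^3\cdot a^5=a^4\cdot a^4 .$$

Each equation aligns two steps of the writer with two steps of the reader. Hence $XX=YX$, and $Z=X$ is a solution.

**Example 2.2.** *Running out of text.* Let $X=\{a,a^2\}$ and $Y=\{a^2\}$. If the writer always appends $a$, the unread text gets shorter at every step. So no nonempty $Z$ satisfies $ZX\subseteq YZ$. The reader must cut the text into enough pieces, and this lets us count.

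**Example 2.3.** *A choice made too early.* Suppose the writer starts with $\vdash bb$, a word the reader lacks. It then repeats a middle word, and ends with $b{\dashv}$ or $bb{\dashv}$. The reader has the same two endings, and has shifted copies of the other words.

```
            first ending                      second ending
writer      ⊢bb  | bτbbbτbb | b⊣              ⊢bb  | bτbbbτbb | bb⊣
cut early   ⊢b   | bbτbbbτb | bb⊣             ⊢b   | bbτbbbτb | bbb⊣  (fails)
cut late    ⊢bbb | τbbbτbbb | ⊣   (fails)     ⊢bbb | τbbbτbbb | b⊣
```

Either ending can be matched, but the reader must decide how at the first factor. By repeating the middle word, the writer can postpone the ending until the reader has decided.

Our construction gives the reader a third option. The letters $\tau$ name instructions of a counter machine, and the reader may rejoin the writer's cuts by challenging an instruction. A justified challenge is free. An unjustified one loses a step, as in Example 2.2.

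## 3 Preliminaries

Products and powers of languages are defined by concatenation. A ***conjugator*** for $X$ and $Y$ is a nonempty language $Z$ with $YZ=ZX$. We keep $Y$ on the left throughout.

A ***counter machine*** $M$ has finitely many control states, an initial state $q_{\mathrm{in}}$, two counters, and a finite nonempty set $\Gamma$ of instructions. An instruction has a source state, a target state, and one of the operations $\mathit{inc}_i$, $\mathit{dec}_i$, $\mathit{zero}_i$, with $i\in\{1,2\}$. It is enabled if its source is the current state, subject to two restrictions: $\mathit{dec}_i$ requires counter $i$ to be positive, and $\mathit{zero}_i$ requires it to be zero. We write $\delta_i(\tau)\in\{-1,0,1\}$ for the change that instruction $\tau$ makes to counter $i$.

A finite or infinite word over $\Gamma$ is a ***run*** if it can be executed from $q_{\mathrm{in}}$ with both counters zero. A finite word is a ***first error*** if it is not a run but all its proper prefixes are.

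We say that $M$ ***halts*** if it has no infinite run. In that case König's lemma gives $N\ge1$ such that every word in $\Gamma^N$ has a prefix that is a first error. Halting is $\Sigma^0_1$-complete, already for deterministic machines [Minsky 1967]. This is the only undecidability result we use.

Our automata have a set $I$ of initial states and one final state $f\notin I$. A path from $I$ to $f$ is ***accepting***. If edges have weights, the weight of a path is their sum.

## 4 Alignment Witnesses and Plays

In this section $X$ and $Y$ are nonempty finite sets of nonempty words.

### 4.1 Definitions and Basic Results

The following definition adapts the three conditions that Antonopoulos et al. impose on a witness for forward simulation.

**Definition 4.1.** An ***alignment witness of depth $k$*** is a set of pairs

$$\langle x_0,\dots,x_j\mid y_0,\dots,y_j\rangle\qquad(0\le j\le k)$$

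of equally long sequences of words, such that the following hold.

- **(Text)** In each pair, $x_0\cdots x_j=y_0\cdots y_j$.
- **(Over)** Every sequence of $k+1$ words of $X$ begins with the left side of some pair.
- **(Under)** Every word on the right side of a pair belongs to $Y$.

**Theorem 4.2 (witness soundness).** *Suppose $Y\subseteq X$ and there is an alignment witness of depth $k$. Then $Z=X^k$ and $W=Y^k$ satisfy*

$$YZ=ZX,\qquad XW=WY,\qquad ZW=Y^{2k},\qquad WZ=X^{2k}.\tag{1}$$

*Proof.* Let $x_0,\dots,x_k\in X$. By (Over) and (Text), for some pair of the witness we have

$$x_0\cdots x_k=y_0\cdots y_j\,x_{j+1}\cdots x_k .$$

By (Under) and $Y\subseteq X$, this word is in $YX^k$. If $x_1,\dots,x_k\in Y$, it is in $Y^{k+1}$. Thus $X^{k+1}\subseteq YX^k$ and $XY^k\subseteq Y^{k+1}$. The reverse inclusions follow from $Y\subseteq X$, so

$$YX^k=X^{k+1}\qquad\text{and}\qquad XY^k=Y^{k+1}.$$

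These are the first two equations of (1). Applying the second one $k$ times gives $X^kY^k=Y^{2k}$. Applying the first one $k$ times gives $Y^kX^k=X^{2k}$. ∎

### 4.2 Plays

To refute conjugacy we need only one inclusion. Suppose $Z$ is nonempty and $ZX\subseteq YZ$. Fix $z_0\in Z$. For each $z\in Z$ and $x\in X$, fix $y\in Y$ and $z'\in Z$ with $zx=yz'$.

A sequence $x_1,x_2,\dots$ of words of $X$ now determines words $y_t\in Y$ and $z_t\in Z$ with

$$z_{t-1}x_t=y_tz_t\qquad(t\ge1).$$

We call this a ***play***. The $x_t$ are the writer's moves and the $y_t$ are the reader's factors. The writer may choose $x_{t+1}$ in the light of $y_1,\dots,y_t$.

**Lemma 4.3 (lag).** *In any play:*

*(a) The infinite words $z_0x_1x_2\cdots$ and $y_1y_2\cdots$ are equal.*

*(b) If $z_0x_1\cdots x_a=y_1\cdots y_d$ then $d\ge a$.*

*Proof.* Left and right multiplication commute, so induction on $t$ gives

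$$z_0x_1\cdots x_t=y_1\cdots y_t\,z_t .$$

Part (a) follows because the $y_t$ are nonempty. For (b), the word $y_1\cdots y_d$ is a prefix of $z_0x_1\cdots x_d$. If $d<a$, that word is shorter than $z_0x_1\cdots x_a$, since the $x_t$ are nonempty. ∎

## 5 Counter Machines in Finite Languages

Fix a counter machine $M$. We build a weighted automaton that challenges instructions, turn its weights into numbers of edges, and then turn its edges into words.

### 5.1 Challenging an Instruction

The automaton $\mathcal C$ reads words over $\Gamma$. Its states are the control states of $M$, four states $\mathit{pos}_i$ and $\mathit{neg}_i$ for $i\in\{1,2\}$, and the final state $f$. The initial states are

$$I=\{q_{\mathrm{in}},\mathit{pos}_1,\mathit{pos}_2,\mathit{neg}_1,\mathit{neg}_2\}.$$

In the following table of edges, $q$ and $q'$ are control states.

| Edge | Letter $\tau$ | Weight |
|---|---|---|
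| $q\to q'$ | source $q$, target $q'$ | $0$ |
| $q\to f$ | source other than $q$ | $0$ |
| $\mathit{pos}_i\to\mathit{pos}_i$ | any | $\delta_i(\tau)$ |
| $\mathit{pos}_i\to\mathit{pos}_i$ | operation $\mathit{inc}_i$ | $0$ |
| $\mathit{pos}_i\to f$ | operation $\mathit{zero}_i$ | $-1$ |
| $\mathit{neg}_i\to\mathit{neg}_i$ | any | $-\delta_i(\tau)$ |
| $\mathit{neg}_i\to f$ | operation $\mathit{dec}_i$ | $0$ |

No edge leaves $f$.

**Lemma 5.1 (challenges).**

*(a) An accepting path of $\mathcal C$ whose label is a run has negative weight.*

*(b) Every first error labels an accepting path of weight $0$.*

*Proof.* In both parts the label is $u\tau$, where $u$ is a run. Let $c_i$ be the value of counter $i$ after $u$.

(a) A path from $q_{\mathrm{in}}$ follows the control states of the run, so it cannot reach $f$. For a path from $\mathit{pos}_i$, the operation of $\tau$ is $\mathit{zero}_i$. So $c_i=0$, and the weight is at most $c_i-1=-1$. For a path from $\mathit{neg}_i$, the operation is $\mathit{dec}_i$. So $c_i\ge1$, and the weight is $-c_i\le-1$.

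(b) There are three ways for $\tau$ to be disabled.

- Its source is wrong. Use the path from $q_{\mathrm{in}}$.
- Its operation is $\mathit{dec}_i$ and $c_i=0$. Use the path from $\mathit{neg}_i$.
- Its operation is $\mathit{zero}_i$ and $c_i\ge1$. Then $u$ has at least $c_i$ increments of counter $i$. Start in $\mathit{pos}_i$ and take the edge of weight $0$ on exactly $c_i-1$ of them. The weight is $c_i-(c_i-1)-1=0$. ∎

### 5.2 Weights as Numbers of Steps

For $w\in\Gamma^{4n}$, let $w{\downarrow}\in\Gamma^n$ consist of the letters in positions $1,5,\dots,4n-3$.

We define an unweighted automaton $\mathcal A$ whose edges are labelled by nonempty words. It has the states of $\mathcal C$, with the same $I$ and $f$, and some new states. Consider each edge of $\mathcal C$, say from $p$ to $q$ with letter $\tau$ and weight $\omega$, and each $v\in\tau\Gamma^3$. Cut $v$ into $2+\omega$ nonempty pieces, which is possible because $2+\omega\in\{1,2,3\}$. Put into $\mathcal A$ a chain of edges from $p$ to $q$, through new states, labelled by these pieces.

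**Lemma 5.2 (pace).**

*(a) An accepting path of $\mathcal A$ has a label $w$ of length $4n$, for some $n\ge1$. If $w{\downarrow}$ is a run, the path has at most $2n-1$ edges.*

*(b) If $w\in\Gamma^{4n}$ and $w{\downarrow}$ is a first error, then $w$ labels an accepting path of $\mathcal A$ with exactly $2n$ edges.*

*Proof.* An accepting path of $\mathcal A$ is a sequence of whole chains. If there are $n$ of them and the label is $w$, they come from an accepting path of $\mathcal C$ on $w{\downarrow}$. The number of edges is $2n$ plus the weight of that path. Conversely, every accepting path of $\mathcal C$ on $w{\downarrow}$ gives such a sequence of chains with label $w$. Now apply Lemma 5.1. ∎

### 5.3 The Languages

Extend $\mathcal A$ to a graph $\mathcal G$ by adding two states $f^-$ and $f^+$. At each of $f^-$, $f$ and $f^+$, add a loop labelled $v$ for every $v\in\Gamma^2$. Give each state an ***offset*** $\ell$, with

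$$\ell(f^-)=0,\qquad\ell(f)=1,\qquad\ell(f^+)=2 .$$

The remaining states get distinct even offsets, each at least $4$. Thus $f$ is the only state with odd offset. Let $m$ be larger than every offset.

The alphabet consists of $\Gamma$, a blank $b$, and two markers $\vdash$ and $\dashv$. For a state $q$, and for an edge from $p$ to $q$ with label $v=\tau_1\cdots\tau_r$, define the ***codes***

$$[q]={\vdash}\,b^{\,m-\ell(q)},\qquad [p,v,q]=b^{\ell(p)}\,\tau_1b^m\tau_2b^m\cdots b^m\tau_r\,b^{\,m-\ell(q)} .$$

Let $\pi$ be a path with states $q_0,\dots,q_j$ and edge labels $v_1,\dots,v_j$, where $j\ge0$. Its ***code sequence*** consists of the $j+1$ words

$$[q_0],\ [q_0,v_1,q_1],\ \dots,\ [q_{j-1},v_j,q_j],$$

and $[\pi]$ denotes their product. For $w=\tau_1\cdots\tau_n$, put

$$\mathit{text}(w)={\vdash}\,b^m\,\tau_1b^m\cdots\tau_nb^m .$$

At each cut of a code sequence the blanks add up to $m$. Therefore

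$$[\pi]\,b^{\ell(q_j)}=\mathit{text}(v_1\cdots v_j).\tag{2}$$

**Definition 5.3.** Let $x_\star=[f]$, and let $L$ be the set of codes of the loops at $f$. Let $B$ consist of:

- the codes of all other edges of $\mathcal G$;
- the words $[q]$ for $q\in I\cup\{f^-,f^+\}$;
- the two words $b{\dashv}$ and $bx_\star$.

Put

$$Y=L\cup B\cup bB,\qquad X=Y\cup\{x_\star\}.$$

These are finite sets, computable from $M$. They have the following properties, by inspection.

- **(Letter)** Every word of $X$ contains a nonblank letter. A word that contains a marker has no other nonblank letter.
- **(Start)** The words of $Y$ that begin with $\vdash$ are the $[q]$ with $q\in I\cup\{f^-,f^+\}$. In particular $x_\star\notin Y$.
- **(Stop)** The words of $Y$ that contain $\dashv$ are $b{\dashv}$ and $bb{\dashv}$.
- **(Shift)** For every $c\in X\setminus L$, either $bc\in Y$, or $c=bc'$ with $c'\in Y$.

For (Shift), note that $c$ is in $B$, or is in $bB$, or equals $x_\star$.

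**Lemma 5.4 (parsing).** *Let $w\in\Gamma^*$ and $e\in\{0,1\}$. Consider a factorization of $\mathit{text}(w)\,b^e\,{\dashv}$ into words of $Y$. Its first factor is $[q]$ for some $q\in I\cup\{f^-,f^+\}$, and the following hold.*

*(a) If $q=f^+$ then $e=0$. If $q=f^-$ then $e=1$.*

*(b) If $q\in I$ and $e=0$, the factors other than the last form the code sequence of a path with label $w$. This path is an accepting path of $\mathcal A$ followed by loops at $f$.*

*Proof.* By (Letter), (Start) and (Stop), the factorization is $y_0y_1\cdots y_ry_{r+1}$, where $y_0=[q]$, the last factor is $b{\dashv}$ or $bb{\dashv}$, and the others have no marker. So for $1\le i\le r$, the factor $y_i$ is the code of an edge, or $b$ followed by the code of an edge whose source is not $f$. Let $q_i$ be the target of that edge, and let $q_0=q$.

The factor $y_{i-1}$ ends with exactly $m-\ell(q_{i-1})$ blanks. In the text, each letter of $\Gamma$ is preceded by exactly $m$ blanks. Hence for $1\le i\le r$, the factor $y_i$ begins with exactly $\ell(q_{i-1})$ blanks. There are two cases.

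- If $y_i=[p,v,q_i]$, then $p=q_{i-1}$, because offsets are distinct.
- If $y_i=b\,[p,v,q_i]$ with $p\ne f$, then $\ell(q_{i-1})=\ell(p)+1$ is odd. So $q_{i-1}=f$ and $p=q_i=f^-$.

Thus the sequence $q_0,\dots,q_r$ follows edges of $\mathcal G$, except that it may jump from $f$ to $f^-$. It never leaves $f^-$ or $f^+$, and it never enters $f^+$ from another state.

The marker $\dashv$ is preceded by exactly $m+e$ blanks, so the last factor has $\ell(q_r)+e$ blanks. By (Stop),

$$\ell(q_r)+e\in\{1,2\}.$$

If $q=f^+$ or $q=f^-$, then $q_r=q$, which gives (a). If $q\in I$ and $e=0$, then $q_r\in\{f,f^+\}$, and so $q_r=f$. Consequently no jump occurs. The only edges of $\mathcal G$ out of $f$ are its loops, which gives (b). ∎

## 6 Using Alignment to Prove Undecidability

**Theorem 6.1 (halting gives a witness).** *If $M$ halts, then $X$ and $Y$ have an alignment witness.*

*Proof.* Choose $N$ such that every word in $\Gamma^N$ has a prefix that is a first error, and put $k=2N$. Let $x_0,\dots,x_k\in X$. We align some prefix of this sequence with an equally long sequence of words of $Y$ that has the same product. The pairs obtained in this way form a witness of depth $k$.

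*Case 1: $x_0\in Y$.* Use the pair $\langle x_0\mid x_0\rangle$.

*Case 2: $x_0=x_\star$, and some later factor is outside $L$.* Let $j\ge1$ be least with $x_j\notin L$. Then $x_0,\dots,x_{j-1}$ is the code sequence of a path $\pi$ that stays at $f$. Let $\pi^-$ and $\pi^+$ be the paths with the same edge labels that stay at $f^-$ and $f^+$. Each of their code sequences consists of $j$ words of $Y$. By (2) we have $[\pi^-]=[\pi]\,b=[\pi^+]\,bb$. So, according to the two alternatives of (Shift),

$$\begin{array}{ll}
[\pi]\,x_j=[\pi^+]\,(bx_j) & \text{if } bx_j\in Y,\\[2pt]
[\pi]\,x_j=[\pi^-]\,c' & \text{if } x_j=bc' \text{ with } c'\in Y.
\end{array}$$

Either way, $x_0\cdots x_j$ is a product of $j+1$ words of $Y$.

*Case 3: $x_0=x_\star$, and $x_i=[f,v_i,f]$ for $1\le i\le k$.* The word $v_1\cdots v_k$ has length $4N$. So there is $n$ with $1\le n\le N$ such that $w{\downarrow}$ is a first error, where $w=v_1\cdots v_{2n}$. By Lemma 5.2(b), $w$ labels an accepting path $\pi$ of $\mathcal A$ with $2n$ edges. Its code sequence consists of $2n+1$ words of $Y$. We calculate

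$$\begin{array}{lll}
 & x_0\cdots x_{2n}\,b & \\
= & \mathit{text}(w) & \text{(2), for the path that stays at } f\\
= & [\pi]\,b & \text{(2), since } \pi \text{ ends at } f.
\end{array}$$

Cancelling the last $b$ gives the required pair. ∎

**Theorem 6.2 (an infinite run excludes simulation).** *If $M$ does not halt, then no nonempty language $Z$ satisfies $ZX\subseteq YZ$.*

*Proof.* Suppose there is such a $Z$, and set up plays as in Sect. 4.2. Let $\tau_1\tau_2\cdots$ be an infinite run. Cut the word $\tau_1^4\tau_2^4\cdots$ into blocks $v_1,v_2,\dots$ of two letters.

The writer's first move is $b{\dashv}$. After that it repeats the following ***round***.

1. Play $x_\star$.
2. Play $[f,v_1,f],[f,v_2,f],\dots$ for as long as the reader's factors have not reached the marker $\vdash$ written in step 1.
3. If the reader's factor that contains this marker is $[f^+]$, play $bb{\dashv}$. Otherwise play $b{\dashv}$.

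Step 2 terminates, because the reader removes at least one letter per move. So there are infinitely many rounds.

Let $a_0=1$, and let $a_n$ be the number of the move that ends round $n$. In a word of $Y$, the marker $\dashv$ can only be the last letter. So by Lemma 4.3(a), for each $n\ge0$ there is $d_n$ with

$$y_1\cdots y_{d_n}=z_0x_1\cdots x_{a_n}.$$

By Lemma 4.3(b), $d_n-a_n$ is a natural number. We show that it decreases in every round, which is impossible.

Consider round $n\ge1$. Suppose its step 2 has $j$ moves, and let $w=v_1\cdots v_j$. Then $a_n-a_{n-1}=j+2$. By (2), the text written in this round is $\mathit{text}(w)\,b^e\,{\dashv}$, where $e=1$ if step 3 played $bb{\dashv}$ and $e=0$ otherwise. The reader factors this text as $y_{d_{n-1}+1}\cdots y_{d_n}$.

Let $[q]$ be the first of these factors. The writer chose $e=1$ exactly when $q=f^+$. So Lemma 5.4(a) excludes both $q=f^+$ and $q=f^-$. Hence $q\in I$ and $e=0$.

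By Lemma 5.4(b), the reader follows an accepting path of $\mathcal A$ and then loops at $f$. The label of the accepting path is a prefix $w'$ of $w$. By Lemma 5.2(a) it has length $4r$ for some $r\ge1$. The word $w'{\downarrow}=\tau_1\cdots\tau_r$ is a run, so the same lemma bounds the number of edges by $2r-1$. The remaining $2j-4r$ letters take $j-2r$ loops. Counting the first and last factors as well,

$$d_n-d_{n-1}\le1+(2r-1)+(j-2r)+1=j+1 .$$

Thus $d_n-a_n<d_{n-1}-a_{n-1}$. ∎

It remains to reduce the alphabet. Enumerate its letters as $\alpha_0,\alpha_1,\dots$, and let $h$ be the injective morphism with $h(\alpha_i)=0^i1$. In any word $h(u)$, the part after an occurrence of $1$ is the image of a suffix of $u$.

**Lemma 6.3 (two letters).** *If $Z$ is nonempty and $Z\,h(X)\subseteq h(Y)\,Z$, then $Z'=h^{-1}(Z)$ is nonempty and $Z'X\subseteq YZ'$.*

*Proof.* Take $z\in Z$, $x\in X$ and $t>|z|$. Iterating the inclusion gives $z\,h(x^t)=h(y)\,z_1$, with $y\in Y^t$ and $z_1\in Z$. The word $h(y)$ ends in $1$ and is longer than $z$. So $z_1$ is the image of a suffix of $x^t$, and $Z'$ is nonempty.

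Now let $z'\in Z'$ and $x\in X$. Then $h(z'x)=h(y)\,z_1$ for some $y\in Y$ and $z_1\in Z$. Again $z_1=h(z'')$ for some word $z''$, and $z''\in Z'$. By injectivity, $z'x=yz''$. ∎

**Theorem 6.4 (undecidability of conjugacy).** *From a counter machine $M$ one can compute finite languages $Y\subset X\subseteq\{0,1\}^+$, with $|X\setminus Y|=1$, such that the following hold.*

*(a) If $M$ halts, there is $k\ge1$ for which $Z=X^k$ and $W=Y^k$ satisfy (1). In particular $X$ and $Y$ have a finite conjugator.*

*(b) If $M$ does not halt, no nonempty language $Z$ satisfies $ZX\subseteq YZ$. In particular $X$ and $Y$ have no conjugator.*

*Hence the conjugacy problem for finite languages is undecidable.*

*Proof.* Take the images under $h$ of the languages of Definition 5.3. Part (a) follows from Theorems 6.1 and 4.2, because $h$ preserves products. Part (b) follows from Theorem 6.2 and Lemma 6.3. ∎

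## 7 Beyond Conjugacy: Variants and Bounds

Following Williams [1973], call finite languages $X$ and $Y$ ***shift equivalent*** if there are finite languages $Z,W$ and $n\ge1$ with

$$YZ=ZX,\qquad XW=WY,\qquad ZW=Y^n,\qquad WZ=X^n .$$

**Corollary 7.1.** *Let $\mathcal L$ be any class of languages that includes the finite ones. The following questions about finite $X,Y\subseteq\{0,1\}^+$ are undecidable.*

*(a) Is there a conjugator in $\mathcal L$?*

*(b) Is there a nonempty $Z\in\mathcal L$ with $ZX\subseteq YZ$?*

*(c) Are $X$ and $Y$ shift equivalent?*

*Question (c) is $\Sigma^0_1$-complete. So are (a) and (b) when $\mathcal L$ is the class of finite languages or the class of regular languages.*

*Proof.* On the instances of Theorem 6.4, each answer is yes exactly when $M$ halts. For (c), note that $ZW=Y^n$ makes $Z$ nonempty. The upper bounds hold because finite or regular candidates can be enumerated and checked. ∎

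**Corollary 7.2.** *The conjugacy problem is $\Sigma^0_1$-hard and belongs to $\Sigma^0_2$. There is no computable function $g$ such that every conjugate pair of finite languages has a conjugator containing a word of length at most $g(X,Y)$.*

*Proof.* Hardness is Theorem 6.4. For the rest we use the usual approximation of the greatest solution. Let $Z_0$ be the set of all words over the given alphabet, and let

$$Z_{n+1}=\{z\in Z_n\mid zX\subseteq YZ_n\text{ and }Yz\subseteq Z_nX\}.$$

Membership in $Z_n$ is decidable, uniformly in $n$, $X$ and $Y$. By induction, every conjugator is contained in $Z_\infty=\bigcap_nZ_n$. A word has only finitely many splittings into two factors, and the sets $Z_n$ decrease, so $YZ_\infty=Z_\infty X$. Thus $X$ and $Y$ are conjugate exactly when some word lies in every $Z_n$. This is a $\Sigma^0_2$ condition.

If $g$ existed, we could confirm non-conjugacy by finding $n$ such that $Z_n$ has no word of length at most $g(X,Y)$. By Theorem 6.4, the machines that do not halt would then be recursively enumerable, which is false. ∎

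## 8 Discussion

### 8.1 Alignment and Simulation

Regard a language as a program that removes one of its words from the front of an infinite input. Relate an input $\sigma$ to each $z\sigma$ with $z\in Z$. The inclusion $ZX\subseteq YZ$ makes this relation a forward simulation of $X$ by $Y$. Corollary 7.1 therefore limits the automatic search for relational invariants of this form, even between two loop-free programs.

From Antonopoulos et al. [2023] we take the three-condition format of Definition 4.1, and their commuting embeddings resemble our left and right actions. We do not use their theorems. Their undecidability result concerns the validity of a given identity, as does the recent result of Xu et al. [2026] on Kleene algebra with commutativity conditions. Here each candidate witness is easy to check, and what is undecidable is whether one exists.

### 8.2 Other Related Work

The closest negative results are those of Kunc [2007a]. He constructs a finite language whose largest commuting language is not recursively enumerable. That concerns which words belong to the greatest solution, whereas we ask whether it has any. The interpretation of such equations as games comes from his work and from Jeandel and Ollinger [2008]. Kunc and Okhotin [2021] survey the area.

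Two devices in Sect. 5 are established. Challenging the run of a counter machine by accumulated weights is used by Degorre et al. [2010] for energy games and by Almagor et al. [2011] for weighted automata. Encoding automata by finite sets of words, with states represented by the positions of cuts, appears in work on the equivalence of finite substitutions [Karhumäki and Lisovik 2003].

Games in which one player may look ahead go back to Hosch and Landweber [1972]. What we add is the early choice of Example 2.3, together with property (Shift). The first makes bounded lookahead equivalent to halting. The second handles products of words that do not encode paths, without creating a trivial solution.

Shift equivalence of nonnegative integer matrices is decidable [Kim and Roush 1988]. By Corollary 7.1, it is undecidable for $1\times1$ matrices over the semiring of finite languages.

### 8.3 Future Work

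We have not determined the exact degree of the unrestricted conjugacy problem. It would be $\Sigma^0_1$-complete if conjugate finite languages always had a regular conjugator, and we do not know whether they do.

Our reduction depends on words with several factorizations. It therefore leaves open the cases of codes and of prefix codes, which lie between the decidable biprefix case and Theorem 6.4.
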